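\documentclass[a4paper,11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\addtokomafont{disposition}{\rmfamily}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Testing the degree of functions in the Johnson and $q$-Johnson schemes by simple designs}
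\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cameron-Liebler line classes in $\PG(3,q)$ can be recognized by their intersections with the regular spreads.
In 2024, Kiermaier, Mannaert and Wassermann gave a corresponding characterization of the functions of degree at most $t$ in the Johnson and $q$-Johnson schemes $J_q(n,k)$.
It uses all $t$-designs, including those with repeated blocks, and they observed that the simple designs are not always enough.

In this article, we decide when they are enough, provided that the numbers $N$ of $k$-subspaces and $M$ of $t$-subspaces satisfy $N\ge 2^{30}M(\log_2N)^{10}$.
The only obstruction comes from the divisibility conditions, and it never occurs for $q\ge2$.
In its absence, the isomorphic copies of a single simple design suffice.
For every $t$, this is the case for all but finitely many triples $(q,n,k)$.
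Moreover, a quantitative form of the characterization will be proven, with an asymptotically optimal constant.
\end{abstract}

\section{Introduction}
Among the descriptions which Cameron and Liebler \cite{CL} found for their line classes in $\PG(3,q)$, two are of interest here.
The algebraic one asks for the characteristic function to be a linear combination of point-pencils.
The geometric one asks for the same number of lines in every regular spread.
Thus the algebraic property can be tested against the copies of one simple $1$-design.

Kiermaier, Mannaert and Wassermann \cite[Thm.~3.5]{KMW} extended this equivalence to functions $f$ on the $k$-subspaces of $\F_q^n$, and on the $k$-subsets of an $n$-set (the case $q=1$).
By their theorem, $f$ has degree at most $t$ if and only if the sum of $f$ over the blocks of every \emph{possibly non-simple} $t$-$(n,k,\lambda)_q$ design is a fixed multiple of $\lambda$.
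In \cite[Rem.~3.6]{KMW} they discuss the restriction to simple designs.
It is possible exactly if the simple designs span the space of all real $t$-designs, which they call the \emph{richness condition}.
This condition fails for $(q,n,k,t)=(1,10,5,4)$, where the smallest admissible index $\lambda_{\min}$ equals the index $\lambda_{\max}$ of the complete design.

\subsection{Known cases}
For $q\ge 2$, $t=1$ and $k\mid n$, the spreads suffice by a result of Blokhuis, De Boeck and D'haeseleer \cite{BDD}.
The closest earlier work for general $t$ is due to Li, Wei{\ss} and Zhou \cite{LWZ}, who follow work of Ghodrati on the set case.
They show that the $q$-Steiner systems, if there are any, span a space of the required dimension $\qb nk-\qb nt+1$.
Combined with the existence theorem of Keevash, Sah and Sawhney \cite{KSS}, this gives the richness condition if $\lambda_{\min}=1$ and $n$ is large in terms of $q$ and $k$.

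Any further case needs a supply of simple designs.
Kuperberg, Lovett and Peled \cite{KLP} introduced a Fourier-analytic existence method, by which Fazeli, Lovett and Vardy \cite{FLV} obtained non-trivial simple subspace designs for $k>12(t+1)$ and $n\ge ckt$.
The results in \cite{FLV,KSS} do not reach ambient dimensions close to $2k$.
The simple designs needed below are produced in the course of the proof.

\subsection{Results}
Let $1\le t<k\le\frac n2$, and put $N=\qb nk$ and $M=\qb nt$.

\paragraph{The richness condition.}
Assume that
\begin{equation}\label{eq:main}
 N\ge 2^{30}M(\log_2N)^{10}.
\end{equation}
Theorem~\ref{thm:main} states that the richness condition holds if and only if $\lambda_{\min}<\lambda_{\max}$, which is always true for $q\ge2$.
With an absolute constant $c$, assumption~\eqref{eq:main} is met for $q\ge2$ as soon as $q^{(k-t)(n-k-t)}\ge ct^{21}$.
In particular, all dimensions are covered once $q\ge ct^{21}$.
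For $q=1$ it is met if $n\ge ct^{12}$ or $k-t\ge c\sqrt{k\log k}$.

\paragraph{A single design.}
In the same theorem we find a counterpart of the regular spread.
If \eqref{eq:main} holds and $\lambda_{\min}<\lambda_{\max}$, there is one simple $t$-design $\mathcal D$ such that $f$ has degree at most $t$ if and only if $f$ has the same sum on all copies of $\mathcal D$.

\paragraph{A quantitative version.}
The sums of $f$ over two simple designs of equal index differ by at most the $\ell^1$-distance of $f$ from the functions of degree at most $t$.
By Theorem~\ref{thm:quant}, designs containing about half of all blocks attain this bound up to a factor $1-o(1)$.
For $q\ge 2$, this needs the mild extra assumption $q^{n-2t-1}\ge2(\log_2N)^2$.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} collects notation and quoted results.
The deepest one is the reverse Minkowski theorem of Regev and Stephens-Davidowitz \cite{RS}, which takes over the role of local decodability in \cite{KLP}.
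Sections~\ref{sec:Y} and~\ref{sec:supports} show that it applies to lattices of null designs with small supports.
From this, Section~\ref{sec:round} derives an almost unbiased rounding of real designs to simple ones.
The characterizations are proven in Section~\ref{sec:main}, where Remark~\ref{rem:open} says what remains open.
Section~\ref{sec:example} illustrates them for $n=6$ and $k=3$.

\section{Preliminaries}\label{sec:prelim}
\subsection{The Johnson and $q$-Johnson schemes}
We largely keep the notation of \cite{KMW}.
Let $V$ be an $n$-set ($q=1$) or an $n$-dimensional vector space over $\F_q$.
In both cases we speak of subspaces and their rank.
Let $G$ be the symmetric group on $V$ or $\GL(V)$, respectively.
Throughout, $1\le t<k\le\frac n2$.
As dualization preserves the degree \cite[Thm.~5.3]{KMW}, the case $k>\frac n2$ reduces to this one.
The set of all $k$-subspaces is $\Omega$, the symbol $\log$ denotes the logarithm to base $2$, and
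\[
 N=\#\Omega=\qb nk,\qquad M=\qb nt,\qquad \ell=\log N\ge k.
\]
For $q\ge2$ we will use the estimate $q^{b(a-b)}\le\qb ab\le4q^{b(a-b)}$.

The space $\R^\Omega$ carries the standard inner product, with norm $\|\cdot\|$ and standard basis $(e_K)_{K\in\Omega}$.
The orthogonal projection onto a subspace $U$ is $P_U$.
For $S\subseteq\Omega$, we identify $\R^S$ with the functions vanishing outside $S$.
A subspace of $\R^\Omega$ is \emph{invariant} if it is mapped to itself by $G$.

Let $W^{(jk)}$ be the inclusion matrix of $j$-subspaces versus $k$-subspaces.
Its row space $\bar V_j$ has dimension $\qb nj$ and consists of the functions of \emph{degree} at most $j$.
The following is standard, see \cite{Del,FW}.

\begin{fact}\label{fact:scheme}
There are invariant subspaces $V_0,\dots,V_k$ with $\bar V_j=V_0\perp\dots\perp V_j$ and $\bar V_k=\R^\Omega$.
Put $E_j=P_{V_j}$ and $m_j=\dim V_j=\qb nj-\qb n{j-1}$.
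\begin{enumerate}[(a)]
\item A matrix commutes with $G$ if and only if its $(K,K')$-entry depends only on $\rk(K\cap K')$, and if and only if it is a linear combination of $E_0,\dots,E_k$.
\item For $i\le j\le k$, the eigenvalue of $(W^{(jk)})^\top W^{(jk)}$ on $V_i$ is $q^{i(k-j)}\qb{k-i}{k-j}\qb{n-j-i}{k-j}$.
\end{enumerate}
\end{fact}

By (a), every invariant subspace $U$ is a sum of some of the $V_j$, and all diagonal entries of $P_U$ equal $(\dim U)/N$.
For $1\le j\le k$, the identity $\qb n{j-1}/\qb nj=[j]/[n-j+1]$ gives
\begin{equation}\label{eq:mj}
 m_j\ge\frac1{j+1}\qb nj,\qquad\text{and}\qquad m_j\ge\frac12\qb nj\quad\text{if }q\ge2.
\end{equation}

\subsection{Designs}
A function $\delta\in\R^\Omega$ is a \emph{real $t$-design} of \emph{density} $\rho$ if $\delta-\rho\one\perp\bar V_t$.
Equivalently, $W^{(tk)}\delta$ is constant with value $\lambda=\rho\lambda_{\max}$, where $\lambda_{\max}=\qb{n-t}{k-t}$.
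The number $\lambda$ is the \emph{index}.
The design is \emph{signed} if its values are integers, and \emph{simple} if it is the characteristic function $\chi_{\mathcal D}$ of a set $\mathcal D\subseteq\Omega$.
The simple designs $\emptyset$ and $\Omega$ are \emph{trivial}, and a design of density $0$ is a \emph{null design}.
The indices satisfying the divisibility conditions are called \emph{admissible}.
They are the multiples of a positive integer $\lambda_{\min}$.

\begin{fact}[{\cite{GJ,RCS,Wil73} and \cite[Lem.~2.6]{KMW}}]\label{fact:signed}
A signed $t$-design exists for every admissible index.
Moreover,
\[
 \lambda_{\max}/\lambda_{\min}=b_t:=\gcd\left(\qb nk,\qb{n-1}{k-1},\dots,\qb{n-t}{k-t}\right).
\]
\end{fact}

So if $b_t>1$, there is a signed $t$-design of density $\lfloor b_t/2\rfloor/b_t\in[\frac13,\frac12]$.

\begin{lemma}\label{lem:gcd}
If $q\ge2$, then $b_s>1$ for all $s<k$.
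\end{lemma}

\begin{proof}
For $0\le i\le s$, the remainders of $n-i$ and $k-i$ modulo $n-s$ are $s-i$ and $k-i$.
The first is smaller, so the cyclotomic value $\Phi_{n-s}(q)>1$ divides $\qb{n-i}{k-i}$ by the $q$-analog of Kummer's theorem \cite[Eq.~(1)]{KMW}.
\end{proof}

\begin{definition}
A simple $t$-design $\mathcal D$ is a \emph{test design} if
\[
 \bar V_t=\{f\in\R^\Omega\mid\langle f,\chi_{g\mathcal D}\rangle\text{ is the same for all }g\in G\}.
\]
\end{definition}

\begin{lemma}\label{lem:test}
For a simple $t$-design $\mathcal D$ of density $\rho$, the following are equivalent.
\begin{enumerate}[(i)]
\item $\mathcal D$ is a test design.
\item The functions $\chi_{g\mathcal D}-\rho\one$ with $g\in G$ span $\bar V_t^\perp$.
\item $E_j\chi_{\mathcal D}\ne0$ for all $t<j\le k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The average of the $\chi_{g\mathcal D}$ is $\rho\one$.
So $\langle f,\chi_{g\mathcal D}\rangle$ is constant if and only if $f$ is orthogonal to the span in (ii).
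This span is invariant, and hence it is the sum of those $V_j$ with $j>t$ and $E_j\chi_{\mathcal D}\neq0$.
\end{proof}

\subsection{Lattices}
A subspace $U\subseteq\R^\Omega$ is \emph{rational} if it is spanned by integer vectors.
Its \emph{height} $H(U)$ is the determinant (that is, the covolume in $U$) of the lattice $U\cap\Z^\Omega$, where $H(0)=1$.
Note that $H(U)^2$ is a positive integer.

\begin{fact}[{\cite[Ch.~I]{Sch}}]\label{fact:height}
A rational subspace of $\R^S$ has the same height as its orthogonal complement in $\R^S$.
For rational $U$ and $U'$,
\[
 H(U\cap U')\,H(U+U')\le H(U)\,H(U').
\]
\end{fact}

For $\gamma>0$ we define $h_\gamma(U)=\log H(U)-\dim U\cdot\log\gamma$.
Then
\begin{equation}\label{eq:submod}
 h_\gamma(U\cap U')+h_\gamma(U+U')\le h_\gamma(U)+h_\gamma(U').
\end{equation}
Let $[A,B]$ be the set of rational subspaces between two rational subspaces $A\subseteq B$.
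Below any bound, $h_\gamma$ takes only finitely many values, so it attains a minimum on $[A,B]$.
By \eqref{eq:submod}, a sum of minimizers is a minimizer.
Hence there is a largest minimizer, and it is invariant if $A$ and $B$ are.
This is the argument behind the canonical filtration of Stuhler and Grayson \cite{Gra}.

For a rational subspace $Z$, let $Z^\circ$ be the largest minimizer of $h_2$ on $[0,Z]$.
From $h_2(Z^\circ)\le h_2(Z)$ we get
\begin{equation}\label{eq:codim}
 \dim Z-\dim Z^\circ\le\log H(Z)-\log H(Z^\circ).
\end{equation}
Furthermore, $Z_1\subseteq Z_2$ implies $Z_1^\circ\subseteq Z_2^\circ$.
Indeed, $h_2(Z_1^\circ)\le h_2(Z_1^\circ\cap Z_2^\circ)$, so \eqref{eq:submod} gives $h_2(Z_1^\circ+Z_2^\circ)\le h_2(Z_2^\circ)$.

\begin{fact}[Reverse Minkowski theorem \cite{RS}]\label{fact:RM}
Let $L$ be a Euclidean lattice of rank $d\ge1$ all of whose sublattices have determinant at least $1$.
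With $\theta=10(\ln d+2)$, we have $\sum_{v\in L}\exp(-\pi\theta^2\|v\|^2)\le\frac32$.
\end{fact}

\begin{lemma}\label{lem:smooth}
Let $Z\subseteq\R^\Omega$ be rational with $Z^\circ=Z$, and let $\Lambda^*\subseteq Z$ be the dual lattice of $\Lambda=Z\cap\Z^\Omega$.
Then
\[
 \sum_{v\in\Lambda^*\setminus\{0\}}\exp(-4800\pi\ell^3\|v\|^2)\le N^{-3}.
\]
\end{lemma}

\begin{proof}
Let $L$ be a primitive sublattice of $\Lambda^*$ of rank $d$.
Then $U=Z\cap L^\perp$ has codimension $d$ in $Z$ and height $H(Z)\det L$.
Now $h_2(Z)\le h_2(U)$ says that $\det L\ge2^{-d}$.
So Fact~\ref{fact:RM} applies to $2\Lambda^*$, with $\theta\le20\ell$, and gives $\sum_{v\in\Lambda^*\setminus\{0\}}\exp(-1600\pi\ell^2\|v\|^2)\le\frac12$.
Raising each term to the power $3\ell$ yields a sum of at most $2^{-3\ell}$.
\end{proof}

\subsection{Random matrices}
We need the following special case of the matrix Chernoff inequality.

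\begin{fact}[{\cite[Thm.~1.1]{Tro}}]\label{fact:chernoff}
Let $A$ be a sum of independent random positive semidefinite $d\times d$ matrices, each of norm at most $\beta$, and let $\Ex A=\mu I$.
With probability at least $1-2d\exp(-\mu/(8\beta))$, all eigenvalues of $A$ lie in $[\mu/2,2\mu]$.
\end{fact}

\section{Heights of invariant subspaces}\label{sec:Y}
In Sections~\ref{sec:Y} to~\ref{sec:round}, we fix $0<\eps\le\frac12$ and assume
\begin{equation}\label{eq:standing}
 N\ge2^{22}\eps^{-4}M\ell^{10}.
\end{equation}
In particular, $\ell\ge22$.
We put
\[
 r=\lceil2^{17}\eps^{-2}\ell^5\rceil\qquad\text{and}\qquad\gamma=\sqrt{2r}.
\]
Let $s$ be the largest $j\le k$ with $m_j<M\ell^2$, and let $M_s=\qb ns$.
By \eqref{eq:mj} and \eqref{eq:standing},
\begin{equation}\label{eq:Ms}
 M_s\le2M\ell^3\le\frac N{8r\ell^2}.
\end{equation}
Hence $t\le s<k$.

The rounding in Section~\ref{sec:round} will preserve the projection onto the following space.
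Let $Y$ be an invariant minimizer of $h_\gamma$ on $[\bar V_t,\bar V_s]$, where we take $Y=\bar V_t$ whenever this is a minimizer.

\begin{lemma}\label{lem:Ysmall}
We have $\dim Y\le\frac12M\ell$ and $\dim Y+\log H(Y)\le\frac12M\ell^2$.
\end{lemma}

\begin{proof}
Let $m=\dim Y$ and $u_K=P_Ye_K$.
Then $\|u_K\|^2=m/N$ and $\sum_Ku_Ku_K^\top=P_Y$.
So an $i$-dimensional subspace of $Y$ contains $u_K$ for at most $iN/m$ elements $K$.
Choosing the vectors one at a time, we find at least
\[
 \frac1{m!}\prod_{i=0}^{m-1}\Big(N-\frac{iN}m\Big)=\Big(\frac Nm\Big)^m
\]
$m$-subsets of $\Omega$ on which the $u_K$ are linearly independent.
Each of them gives a non-zero maximal minor of a basis matrix of $Y\cap\Z^\Omega$.
By the Cauchy-Binet formula and \eqref{eq:Ms}, $H(Y)^2\ge(N/m)^m\ge(8r)^m$, that is, $h_\gamma(Y)\ge m$.

On the other hand, Hadamard's inequality for the rows of $W^{(tk)}$ gives $H(\bar V_t)\le N^{M/2}$.
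So $m\le h_\gamma(Y)\le h_\gamma(\bar V_t)\le\frac12M\ell$.
Using $\gamma^2\le N$, we get $m+\log H(Y)\le M\ell+\frac14M\ell^2\le\frac12M\ell^2$.
\end{proof}

\begin{lemma}\label{lem:YisVt}
If $q=1$, or if $q\ge 2$ and $q^{n-2t-1}\ge2\ell^2$, then $Y=\bar V_t$.
\end{lemma}

\begin{proof}
In the second case, \eqref{eq:mj} gives $m_j\ge\frac12\qb n{t+1}\ge\frac12q^{n-2t-1}M\ge M\ell^2$ for all $t<j\le k$.
So $s=t$.

Now let $q=1$.
By \cite{Wil90}, the matrix $W^{(jk)}$ has a diagonal form over $\Z$ with entries $\binom{k-i}{k-j}$ of multiplicity $m_i$, where $0\le i\le j$.
Their product is the index of the row lattice in $\bar V_j\cap\Z^\Omega$.
Together with Fact~\ref{fact:scheme}(b), this shows
\[
 H(\bar V_j)^2=\prod_{i=0}^j\left(\binom{n-j-i}{k-j}\Big/\binom{k-i}{k-j}\right)^{m_i}.
\]
Fix $t<j\le s$, and write $a=n-2j$ and $d=k-j$, so that $1\le d\le\frac a2$.
As $\sum_{i<j}m_i=m_j\cdot j/(a+1)$, we obtain
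\[
 \eta_j:=\left(\frac{H(\bar V_j)}{H(\bar V_{j-1})}\right)^{2/m_j}
 =\binom ad\prod_{i<j}\Big(\frac{j-i}{a+1+j-i}\Big)^{m_i/m_j}
 \ge\binom ad(a+2)^{-j/(a+1)}.
\]
We compare this with
\[
 Q:=N\Big/\binom nj=\prod_{x=1}^d\frac{j+a-d+x}{j+x},
 \quad\text{using}\quad
 \binom ad=Q\prod_{x=1}^d\Big(1+\frac{j(a-d)}{x(j+a-d+x)}\Big).
\]
By \eqref{eq:Ms}, $Q\ge8r\ell^2\ge(k+1)^3$.

If $a+1\ge j$, then $(a+2)^{j/(a+1)}\le j+1$, and so $\eta_j\ge Q/(k+1)$.
If $a+1<j$, each factor of the last product is at least $\frac32$.
Moreover, $3\ln(k+1)\le\ln Q\le da/j$, and hence
\[
 (a+2)^{j/(a+1)}\le(k+1)^{j/a}\le\exp(d/3)\le(3/2)^d.
\]
So $\eta_j\ge Q$.
In both cases $\eta_j\ge2r$, which means $h_\gamma(\bar V_j)\ge h_\gamma(\bar V_{j-1})$.

The interval $[\bar V_{j-1},\bar V_j]$ has an invariant minimizer, which must be one of its two ends.
Therefore $\bar V_{j-1}$ is a minimizer on it.
For $U\in[\bar V_t,\bar V_s]$, inequality~\eqref{eq:submod} applied to $U\cap\bar V_j$ and $\bar V_{j-1}$ now gives $h_\gamma(U\cap\bar V_{j-1})\le h_\gamma(U\cap\bar V_j)$.
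Descending from $j=s$ to $j=t+1$ yields $h_\gamma(\bar V_t)\le h_\gamma(U)$.
\end{proof}

\section{Null designs with small support}\label{sec:supports}
Let $Z=Y^\perp$ and, for $S\subseteq\Omega$, let $Z_S=Z\cap\R^S$.
The orthogonal complement of $Z_S$ in $\R^S$ is the restriction $Y|_S$.
Our goal is to find $r$ sets $S$ with little overlap such that Lemma~\ref{lem:smooth} applies to $Z_S$.

\begin{lemma}\label{lem:S0}
There is a set $S_0\subseteq\Omega$ with $\#S_0\le2M\ell^3$ and the following property.
If $S\supseteq gS_0$ for some $g\in G$, then every $f\in\R^S$ orthogonal to $Z_S^\circ$ lies in $\bar V_s|_S$.
\end{lemma}

\begin{proof}
Choose $B\subseteq\Omega$ maximal with $Z_B^\circ=0$.
By Fact~\ref{fact:height}, $H(Z_B)\le H(Z)H(\R^B)=H(Y)$.
So \eqref{eq:codim} and Lemma~\ref{lem:Ysmall} give
\[
 \#B\le\dim Y+\dim Z_B\le\dim Y+\log H(Y)\le\tfrac12M\ell^2.
\]
Let $K\notin B$.
The space $Z_{B\cup\{K\}}^\circ$ is non-zero.
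It is not contained in $Z_B$, since otherwise it would be a minimizer of $h_2$ on $[0,Z_B]$.
Hence it contains a function $x_K$ with $x_K(K)=1$.

Let $F$ be the space of all functions orthogonal to every $x_K$.
Each function on $B$ has exactly one extension in $F$, so $\dim F=\#B$.
If $S\supseteq B$, then $x_K\in Z_S^\circ$ for all $K\in S\setminus B$.
Consequently, every $f\in\R^S$ orthogonal to $Z_S^\circ$ lies in $F|_S$.
The same holds for $gB$ and $gF$ in place of $B$ and $F$.

Let $F'$ be the projection of $F$ to $\bar V_s^\perp$, and let $g\in G$ be uniformly random.
By Fact~\ref{fact:scheme}(a), $\Ex P_{gF'}=\sum_{j>s}m_j^{-1}\tr(P_{F'}E_j)\,E_j$.
All coefficients are at most $\frac12$, as $m_j\ge M\ell^2$ for $j>s$.
So for every subspace $U\subseteq\bar V_s^\perp$,
\[
 \Ex\dim(U\cap gF')\le\Ex\tr(P_UP_{gF'})\le\tfrac12\dim U.
\]
Repeating this $u=\lceil\ell\rceil$ times, we find $g_1,\dots,g_u\in G$ with $\bigcap_ig_iF'=0$, and thus $\bigcap_ig_iF\subseteq\bar V_s$.
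Choose $T\subseteq\Omega$ with $\#T\le u\,\#B$ such that restriction to $T$ is injective on $\sum_ig_iF$.
Put $S_0=T\cup\bigcup_ig_iB$.
Then $\#S_0\le2u\,\#B\le2M\ell^3$.

Let $S\supseteq S_0$ and let $f\in\R^S$ be orthogonal to $Z_S^\circ$.
For each $i$, the function $f$ is the restriction of some $f_i\in g_iF$.
The $f_i$ agree on $T$, so they are equal, and hence they lie in $\bar V_s$.
The statement for $gS_0$ follows by symmetry.
\end{proof}

\begin{lemma}\label{lem:partition}
There is a partition $\Omega=C_1\cup\dots\cup C_r$ such that for all $i$ and all $f\in\bar V_s$ the following holds.
\begin{enumerate}[(a)]
\item $\frac1{2r}\|f\|^2\le\|f|_{C_i}\|^2\le\frac2r\|f\|^2$.
\item If $f$ is integral on $C_i$, then $f$ is integral on $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assign each $K$ independently to a uniformly random class.
For (a), apply Fact~\ref{fact:chernoff} to $\sum_{K\in C_i}u_Ku_K^\top$ on $\bar V_s$, where $u_K=P_{\bar V_s}e_K$, $\beta=M_s/N$ and $\mu=1/r$.
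By \eqref{eq:Ms}, part (a) fails for some $i$ with probability at most $2rM_s\exp(-\ell^2)<\frac12$.

Let $a_K$ be the column of $W^{(sk)}$ indexed by $K$, and let $L(T)$ be the lattice generated by the $a_K$ with $K\in T$.
For (b) it is enough to have $a_K\in L(C_i)$ for all $K$ and $i$.

Call $K\in T$ \emph{essential} if $a_K\notin L(T\setminus\{K\})$.
A maximal linearly independent set of essential columns generates a lattice of determinant at most $M_s^{M_s/2}$.
Adjoining the other essential columns one at a time at least halves the determinant in each step, and the determinant stays at least $1$.
So any set $T$ has at most $M_s+\frac12M_s\log M_s\le M_s\ell$ essential elements.

Let $v=\lceil3\ell\rceil$, and let $T$ contain each $K$ independently with probability $p=1/(rv)$.
By symmetry, the probability $\alpha$ of $a_K\notin L(T\setminus\{K\})$ does not depend on $K$.
The expected number of essential elements is $pN\alpha\le M_s\ell$, so $\alpha\le\frac12$ by \eqref{eq:Ms}.
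The set $C_i$ can be coupled to contain the union of $v$ independent copies of $T$.
Hence $\Pr(a_K\notin L(C_i))\le2^{-v}\le N^{-3}$, and (b) fails with probability at most $rN^{-2}<\frac12$.
\end{proof}

\begin{lemma}\label{lem:Si}
There are sets $S_i\supseteq C_i$ with $Z_{S_i}^\circ=Z_{S_i}$ for $1\le i\le r$, such that every $K\in\Omega$ lies in at most $2\ell$ of them.
\end{lemma}

\begin{proof}
Take independent uniform elements $g_1,\dots,g_r\in G$, and let $\nu_K=\#\{i\mid K\in g_iS_0\}$.
By \eqref{eq:Ms}, $\Ex2^{\nu_K}=(1+\#S_0/N)^r<3$, so $\Pr(\nu_K\ge\ell+2)<1/N$.
Fix a choice with $\nu_K<\ell+2$ for all $K$.
Then the sets $S_i=C_i\cup g_iS_0$ have the stated overlap.

Let $S=S_i$.
Restriction to $S$ is injective on $\bar V_s$ by Lemma~\ref{lem:partition}(a).
By Lemma~\ref{lem:S0}, the orthogonal complement of $Z_S^\circ$ in $\R^S$ is $U|_S$ for some $U\in[Y,\bar V_s]$.
Put $d=\dim U-\dim Y=\dim Z_S-\dim Z_S^\circ$.

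The number $H(U)/H(Y)$ is the covolume of the image of $U\cap\Z^\Omega$ in the Euclidean space $U/Y$.
It is at least $\gamma^d$, since $h_\gamma(Y)\le h_\gamma(U)$.
By Lemma~\ref{lem:partition}(b), restriction maps $U\cap\Z^\Omega$ onto $U|_S\cap\Z^S$.
By Lemma~\ref{lem:partition}(a), the induced map $U/Y\to U|_S/Y|_S$ multiplies each length by at least $1/\gamma$.
Therefore
\[
 \frac{H(Z_S^\circ)}{H(Z_S)}=\frac{H(U|_S)}{H(Y|_S)}\ge\gamma^{-d}\,\frac{H(U)}{H(Y)}\ge1.
\]
Now \eqref{eq:codim} gives $d=0$.
\end{proof}

\section{Rounding}\label{sec:round}
Let $\Lambda=Z\cap\Z^\Omega$.
A sufficiently wide Gaussian is almost uniform modulo a lattice; this is the smoothing principle of Micciancio and Regev \cite{MR}.
We need the same effect from a random vector whose entries hardly exceed $\frac12$ in absolute value.

\begin{lemma}\label{lem:X}
There is a random vector $X\in Z$ with the following properties.
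\begin{enumerate}[(a)]
\item $\Ex X=0$, and $\Ex\langle X,v\rangle^2\le1$ for all unit vectors $v\in\R^\Omega$.
\item $\Pr(\|X\|_\infty>\frac12+\frac\eps4)\le2/N$.
\item The density $\varphi$ of $X+\Lambda$ with respect to the uniform probability measure on the torus $Z/\Lambda$ satisfies $\|\varphi-1\|_{L^2}\le1/N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The indices of the classes $C_i$ are read modulo $r$.
Let $I_i$ be the projection onto $\R^{C_i}$.
By Lemma~\ref{lem:partition}(a), the operator $A_i=P_YI_iP_Y$ on $Y$ has its eigenvalues in $[\frac1{2r},\frac2r]$.
Define
\[
 Q_i=A_i^{-1}P_YI_i\qquad\text{and}\qquad J=\sum_{i=1}^rI_{i+1}Q_i.
\]
So $Q_iz\in Y$ is the least-squares approximation of $z$ on $C_i$, and the values of $Jz$ on $C_{i+1}$ depend only on those of $z$ on $C_i$.
We have $Jf=f$ for all $f\in Y$.
As $I_iQ_i$ is an orthogonal projection, Lemma~\ref{lem:partition}(a) gives $\|I_{i+1}Q_iz\|^2\le4\|I_iQ_iz\|^2\le4\|I_iz\|^2$.
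Hence $J$ has operator norm at most $2$.

Let $\sigma^2=\eps^2/(128\ell)$.
Take independent random vectors $u$, uniform on $[-\frac12,\frac12]^\Omega$, and $\xi$, standard Gaussian on $Z$.
We put
\[
 X=(I-J)^\top u+\sigma\xi.
\]
Then $X\in Z$, because $I-J$ vanishes on $Y$.

\emph{Part (a).}
Clearly $\Ex X=0$, and $\Ex\langle X,v\rangle^2\le\frac1{12}\|(I-J)v\|^2+\sigma^2\le\frac9{12}+\sigma^2\le1$.

\emph{Part (b).}
By Lemma~\ref{lem:Ysmall} and \eqref{eq:standing},
\[
 \|Je_K\|^2\le\frac2r\,(2r)^2\,\frac{\dim Y}N\le\frac{4rM\ell}N\le4\sigma^2.
\]
So $X(K)-u(K)=\sigma\xi(K)-\langle u,Je_K\rangle$ is subgaussian with variance proxy $2\sigma^2$.
Its absolute value exceeds $\eps/4$ with probability at most $2\exp(-\eps^2/(64\sigma^2))=2\exp(-2\ell)\le2N^{-2}$.
Now sum over $K$.

\emph{Part (c).}
Let $L=Y\cap\Z^\Omega$.
The characters of $Z/\Lambda$ are the maps $x\mapsto\exp(2\pi\mathrm i\langle z,x\rangle)$ with $z\in\Z^\Omega/L$.
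With $\sinc x=\sin(\pi x)/(\pi x)$, Parseval's identity reads
\begin{equation}\label{eq:parseval}
 \|\varphi-1\|_{L^2}^2=\sum_{0\ne z\in\Z^\Omega/L}\omega(z)\exp(-4\pi^2\sigma^2\|P_Zz\|^2),
\end{equation}
where $\omega(z)=\prod_{K\in\Omega}\sinc^2\big(z(K)-(Jz)(K)\big)$.
Let $P_i$ be the projection onto $Z_{S_i}$.
It maps $\Z^\Omega$ into the dual lattice $\Lambda_i^*$ of $Z_{S_i}\cap\Z^\Omega$.

Suppose that $z,z'\in\Z^\Omega$ satisfy $P_iz=P_iz'$.
Then $z-z'$ agrees on $S_i$ with some $f\in Y$, and $f\in L$ by Lemma~\ref{lem:partition}(b).
So after changing $z$ by an element of $L$, the two vectors agree on $C_i$.
This has two consequences.

First, if $P_iz=0$ and $\omega(z)\ne0$, then $z\in L$.
For we may assume that $z$ vanishes on $C_i$.
Then $Jz$ vanishes on $C_{i+1}$, and so does $z$, because $\sinc$ is zero at all non-zero integers.
Going around the cycle gives $z=0$.

Second, for each $v\in\Lambda_i^*$,
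\begin{equation}\label{eq:fibre}
 \sum_{z\in\Z^\Omega/L,\ P_iz=v}\omega(z)\le1.
\end{equation}
Indeed, the left-hand side is at most the sum of $\omega(z)$ over all $z\in\Z^\Omega$ with certain prescribed values on $C_i$.
Bound the factors with $K\in C_i$ by $1$.
The values of $z$ on $C_{i-1}$ now occur only in the factors with $K\in C_{i-1}$.
Summing over these values turns the product of those factors into $1$, since $\sum_{m\in\Z}\sinc^2(m-x)=1$ for every $x\in\R$.
Proceeding with $C_{i-2},\dots,C_{i+1}$ proves \eqref{eq:fibre}.

Finally, $\|P_iz\|\le\|(P_Zz)|_{S_i}\|$, so $\sum_i\|P_iz\|^2\le2\ell\|P_Zz\|^2$ by Lemma~\ref{lem:Si}.
Thus for every $z$ there is an $i$ with $\|P_Zz\|^2\ge\frac r{2\ell}\|P_iz\|^2$.
If $z$ contributes to \eqref{eq:parseval}, then $P_iz\ne0$ by the first consequence.
As $2\pi^2\sigma^2r/\ell\ge2048\pi^2\ell^3\ge4800\pi\ell^3$, inequality~\eqref{eq:fibre} and Lemma~\ref{lem:smooth} give
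\[
 \|\varphi-1\|_{L^2}^2\le\sum_{i=1}^r\ \sum_{v\in\Lambda_i^*\setminus\{0\}}\exp(-4800\pi\ell^3\|v\|^2)\le rN^{-3}\le N^{-2}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:round}
Assume \eqref{eq:standing}.
Let $\delta\in\Z^\Omega$ and $y\in[\eps,1-\eps]^\Omega$ with $P_Yy=P_Y\delta$.
Then there is a random Boolean function $D\in\{0,1\}^\Omega$ which always satisfies $P_YD=P_Y\delta$, such that
\[
 \|\Ex D-y\|\le5/\sqrt N\qquad\text{and}\qquad\Ex\langle D-y,v\rangle^2\le5\quad\text{for all unit vectors }v.
\]
\end{theorem}

\begin{proof}
We have $y-\delta\in Z$.
By Lemma~\ref{lem:X}(c), the images of $X+y-\delta$ and of $X$ in $Z/\Lambda$ have total variation distance at most $1/N$.
Hence there are coupled copies $X_1$ and $X_2$ of $X$ such that
\[
 D:=y+X_1-X_2\in\delta+\Lambda
\]
with probability at least $1-1/N$.
Let $\mathcal G$ be the event that this holds and that $\|X_1\|_\infty$ and $\|X_2\|_\infty$ are at most $\frac12+\frac\eps4$.
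Then $\Pr(\mathcal G)\ge1-5/N$.
On $\mathcal G$, the values of $D$ are integers strictly between $-1$ and $2$.
So $D$ is Boolean, and $P_YD=P_Y\delta$.

For a unit vector $v$, the variable $\zeta=\langle X_1-X_2,v\rangle$ has $\Ex\zeta=0$ and $\Ex\zeta^2\le4$.
Using the Cauchy-Schwarz inequality on the complement of $\mathcal G$, we get
\[
 |\Ex(\zeta\mid\mathcal G)|\le\frac{2\sqrt{5/N}}{\Pr(\mathcal G)}\le\frac5{\sqrt N}
 \qquad\text{and}\qquad
 \Ex(\zeta^2\mid\mathcal G)\le\frac4{\Pr(\mathcal G)}\le5.
\]
So $D$ conditioned on $\mathcal G$ has the required properties.
\end{proof}

\section{Geometric properties for simple designs}\label{sec:main}
For $q\ge2$, the space $Y$ may be larger than $\bar V_t$.
The rounding does not change the components in $Y$, so these have to be made non-zero beforehand.
We use the well-known null designs coming from hyperbolic quadrics.

\begin{lemma}\label{lem:trade}
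Let $q\ge2$ and $2\le j\le k$.
There is a function $\tau_j\in\{0,\pm1\}^\Omega$ with $\tau_j\perp\bar V_{j-1}$ and $E_j\tau_j\ne0$, such that for $j\le i\le k$ and every invariant subspace $U\subseteq\bar V_i$,
\[
 \|P_U\tau_j\|_\infty^2\le16\qb ni\Big/N.
\]
\end{lemma}

\begin{proof}
Choose $A\le B\le V$ of ranks $k-j$ and $k+j$, and a hyperbolic quadric in $B/A$.
On the $j$-subspaces of $B/A$, let $\bar\tau$ be $1$ on one family of generators, $-1$ on the other, and $0$ elsewhere.
Each totally singular $(j-1)$-subspace lies in exactly one generator of each family.
So $\bar\tau$ is a null $(j-1)$-design, that is, it lies in the last eigenspace of $J_q(2j,j)$.
Define $\tau=\tau_j$ by $\tau(K)=\bar\tau(K/A)$ for $A\le K\le B$, and $\tau(K)=0$ otherwise.

For a subspace $T\le V$, the sum $\sum_{K\ge T}\tau(K)$ equals $\tau(T+A)$ if $\rk(T+A)=k$, and it is $0$ otherwise.
In particular, $\tau\perp\bar V_{j-1}$.
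Counting the $i$-subspaces $T$ with a given sum $T+A$ yields
\[
 \|W^{(ik)}\tau\|^2=q^{j(k-i)}\qb{k-j}{i-j}\|\tau\|^2\le4q^{i(k-i)}\|\tau\|^2.
\]
For $i=j$ the left-hand side is non-zero, so $E_j\tau\ne0$.
By Fact~\ref{fact:scheme}(b), all eigenvalues of $(W^{(ik)})^\top W^{(ik)}$ on $\bar V_i$ are at least $q^{(k-i)(n-k)}$.
Hence
\[
 \|P_U\tau\|^2/\|\tau\|^2\le4q^{-(k-i)(n-k-i)}\le16\qb ni\Big/N.
\]

It remains to show that $\|P_U\tau\|_\infty\le\|P_U\tau\|/\|\tau\|$.
For $K\in\Omega$ put $a=\rk(K\cap A)$ and $\bar K=((K\cap B)+A)/A$.
For $A\le K'\le B$, the modular law gives $\rk(K\cap K')=a+\rk(\bar K\cap\bar K')$.
So by Fact~\ref{fact:scheme}(a) there is a function $\psi$ with
\[
 (P_U\tau)(K)=\sum_{T\in\qb{B/A}j}\psi\big(a+\rk(\bar K\cap T)\big)\,\bar\tau(T).
\]
If $\rk\bar K<j$, then $T\mapsto\psi(a+\rk(\bar K\cap T))$ is a linear combination of pencils through subspaces of $\bar K$, so its degree is less than $j$.
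By dualization, the degree is also less than $j$ if $\rk\bar K>j$.
In both cases the sum vanishes.

If $\rk\bar K=j$, Fact~\ref{fact:scheme}(a) for $J_q(2j,j)$ shows that the sum equals $c_a\bar\tau(\bar K)$, where $c_a$ depends only on $a$.
The stabilizer of $A$ and $B$ in $G$ preserves $a$ and moves $\bar K$ to any $j$-subspace of $B/A$.
So $\|P_U\tau\|\ge|c_a|\cdot\|\tau\|$, which concludes the proof.
\end{proof}

\begin{theorem}\label{thm:main}
Let $q=1$ or $q$ be a prime power, let $1\le t<k\le\frac n2$, and assume that
\[
 \qb nk\ge2^{30}\qb nt\Big(\log\qb nk\Big)^{10}.
\]
The following are equivalent.
\begin{enumerate}[(i)]
\item $\lambda_{\min}<\lambda_{\max}$.
\item There is a non-trivial simple $t$-design.
\item The simple $t$-designs span the space of all real $t$-designs.
\item There is a simple $t$-design $\mathcal D$ such that a function $f\in\R^\Omega$ has degree at most $t$ if and only if $\langle f,\chi_{g\mathcal D}\rangle$ is the same for all $g\in G$.
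\end{enumerate}
For $q\ge2$, all four statements are true.
\end{theorem}

\begin{proof}
Statement (iv) implies (iii) by Lemma~\ref{lem:test}.
Statement (iii) implies (ii), as the real $t$-designs form a space of dimension $N-M+1>1$.
Clearly (ii) implies (i), and for $q\ge2$, statement (i) holds by Lemma~\ref{lem:gcd}.

Now assume (i).
Condition~\eqref{eq:standing} holds with $\eps=\frac14$.
Let $r$, $s$ and $Y$ be as in Section~\ref{sec:Y}.
We first choose a signed $t$-design $\delta=\delta_0+x$ of density $\rho\in[\frac13,\frac12]$.

If $q=1$, then $Y=\bar V_t$ by Lemma~\ref{lem:YisVt}.
We let $\delta_0$ be a signed $t$-design of such a density, and $x=0$.

If $q\ge2$, we let $\delta_0$ be a signed $s$-design of such a density, which exists by Lemma~\ref{lem:gcd}.
We put $x=\sum_{j=t+1}^sc_j\tau_j$ with $c_j\in\{0,1\}$.
Since $E_j\tau_j\ne0$ and $E_j\tau_{j'}=0$ for $j'>j$, the $c_j$ can be chosen in increasing order of $j$ such that $E_jx\ne0$ for all $t<j\le s$.
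By Lemma~\ref{lem:trade} and \eqref{eq:Ms},
\[
 \|P_Yx\|_\infty\le4\ell\sqrt{M_s/N}\le\sqrt{2/r}\le\tfrac1{24}.
\]
In both cases $P_Y\delta=\rho\one+P_Yx$, and $E_j\delta\ne0$ whenever $j>t$ and $V_j\subseteq Y$.

Let $\mathcal J$ be the set of all $j$ with $V_j\perp Y$.
For $j\in\mathcal J$, let $\xi$ be a standard Gaussian vector on $V_j$.
Its entries have variance $m_j/N$, so $\|\xi\|_\infty\le2\sqrt{\ell m_j/N}$ with probability at least $1-2/N$.
By the Paley-Zygmund inequality, $\|\xi\|^2\ge m_j/4$ with probability at least $\frac3{16}$.
Hence there is a unit vector $v_j\in V_j$ with $\|v_j\|_\infty\le4\sqrt{\ell/N}$.
Define
\[
 y=\rho\one+P_Yx+\ell\sum_{j\in\mathcal J}v_j.
\]
The last term has maximum norm at most $4\sqrt{\ell^5/N}\le\frac1{24}$.
So $y\in[\frac14,\frac34]^\Omega$, and $P_Yy=P_Y\delta$.

Let $D$ be given by Theorem~\ref{thm:round}.
Then $\Ex\sum_{j\in\mathcal J}\langle D-y,v_j\rangle^2\le5\ell<\ell^2$.
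Fix an outcome $D=\chi_{\mathcal D}$ with $|\langle D-y,v_j\rangle|<\ell$ for all $j\in\mathcal J$.
As $P_YD=P_Y\delta$, the set $\mathcal D$ is a simple $t$-design, and $E_jD\ne0$ for all $j>t$ with $j\notin\mathcal J$.
For $j\in\mathcal J$ we have $\langle D,v_j\rangle=\ell+\langle D-y,v_j\rangle\ne0$.
By Lemma~\ref{lem:test}, $\mathcal D$ is a test design.
\end{proof}

\begin{corollary}\label{cor:ranges}
There is an absolute constant $c$ such that the following holds for $1\le t<k\le\frac n2$.
\begin{enumerate}[(a)]
\item If $q\ge2$ and $q^{(k-t)(n-k-t)}\ge ct^{21}$, a test design exists.
\item If $q=1$, and $n\ge ct^{12}$ or $k-t\ge c\sqrt{k\log k}$, a test design exists if and only if $\lambda_{\min}<\lambda_{\max}$.
\item For fixed $t$, a test design exists for all but finitely many triples $(q,n,k)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), put $Q=q^{(k-t)(n-k-t)}$.
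Then $N/M\ge Q/4$ and $\ell\le2k(n-k)\log q\le2(t+1)^2\log Q$.
Since $(\log Q)^{10}=O(Q^{1/21})$, inequality~\eqref{eq:main} follows.

For (b), first let $n\ge ct^{12}$.
If $k=t+1$, then $N/M=(n-t)/(t+1)$ and $\ell\le(t+1)\log n$, which gives \eqref{eq:main}.
It persists for larger $k$, because $x/(\log x)^{10}$ is increasing for $x\ge2^{30}$.
Next let $d=k-t\ge c\sqrt{k\log k}$, and put $\alpha=(n-t)/k\ge1+d/k\ge2^{d/k}$.
Then $N/M\ge\alpha^d$ and $\ell\le3k\alpha$.
So $N/(M\ell^{10})\ge2^{d(d-10)/k}(3k)^{-10}\ge2^{30}$.

For (c), the case $q\ge2$ follows from (a) and $(k-t)(n-k-t)\ge n-2t-1$.
For $q=1$, the index $k(k-1)\cdots(k-t+1)$ is admissible, so $\lambda_{\min}\le k^t$.
We have $\lambda_{\max}\ge n-t$, and $\lambda_{\max}\ge\binom{n-t}{t+1}$ if $k>2t$.
Hence $\lambda_{\min}<\lambda_{\max}$ for $n$ large in terms of $t$, and (b) applies.
\end{proof}

For the quantitative version, let
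\[
 \dist_1(f,\bar V_t)=\min_{f'\in\bar V_t}\sum_{K\in\Omega}|f(K)-f'(K)|.
\]

\begin{theorem}\label{thm:quant}
Let $1\le t<k\le\frac n2$, $0<\eps\le\frac12$ and $N\ge2^{26}\eps^{-4}M\ell^{10}$.
If $q\ge2$, assume moreover that $q^{n-2t-1}\ge2\ell^2$.
Let $\lambda=\rho\lambda_{\max}$ be admissible with $\eps\le\rho\le1-\eps$, and let $\Delta$ be the set of all simple $t$-$(n,k,\lambda)_q$ designs.
\begin{enumerate}[(a)]
\item Every real $t$-design of index $\lambda$ with values in $[\eps,1-\eps]$ is a convex combination of elements of $\Delta$.
\item For every $f\in\R^\Omega$,
\[
 2\big(\min(\rho,1-\rho)-\eps\big)\dist_1(f,\bar V_t)\ \le\ \max_{\mathcal D,\mathcal D'\in\Delta}\langle f,\chi_{\mathcal D}-\chi_{\mathcal D'}\rangle\ \le\ \dist_1(f,\bar V_t).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Condition~\eqref{eq:standing} holds with $\eps/2$ in place of $\eps$, and $Y=\bar V_t$ by Lemma~\ref{lem:YisVt}.
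Let $\mathcal P$ be the convex hull of $\Delta$.
Apply Theorem~\ref{thm:round} with a signed design $\delta$ of index $\lambda$.
It shows that $\mathcal P\neq\emptyset$, and that every real design of index $\lambda$ with values in $[\frac\eps2,1-\frac\eps2]$ has Euclidean distance at most $5/\sqrt N\le\eps/2$ from $\mathcal P$.

Suppose that some $y$ as in (a) is not in $\mathcal P$.
Let $p$ be the point of $\mathcal P$ closest to $y$, and let $v=(y-p)/\|y-p\|\in\bar V_t^\perp$.
Then $y+\frac\eps2v$ is a real design of index $\lambda$ with values in $[\frac\eps2,1-\frac\eps2]$, and its distance from $\mathcal P$ exceeds $\eps/2$.
This contradiction proves (a).

By linear programming duality, $\dist_1(f,\bar V_t)$ is the maximum of $\langle f,x\rangle$ over all $x\in\bar V_t^\perp$ with $\|x\|_\infty\le1$.
Taking $x=\chi_{\mathcal D}-\chi_{\mathcal D'}$ gives the upper bound in (b).
For the lower bound, take a maximizing $x$ and apply (a) to the two designs $\rho\one\pm(\min(\rho,1-\rho)-\eps)x$.
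\end{proof}

\begin{remark}\label{rem:open}
We do not know whether the equivalence in Theorem~\ref{thm:main} holds without assumption~\eqref{eq:main}.
For $(q,n,k,t)=(1,30,15,14)$ one has $\lambda_{\min}=8$ and $\lambda_{\max}=16$.
So already the implication from (i) to (ii) would require a simple $14$-$(30,15,8)$ design, which is an instance of Hartman's halving conjecture \cite{Har}.
\end{remark}

\section{An example}\label{sec:example}
Let $n=6$, $k=3$ and $t=2$.
Here
\[
 \lambda_{\min}=q+1,\qquad\lambda_{\max}=(q+1)(q^2+1)\qquad\text{and}\qquad N/M=[4]/[3]>q.
\]
As $\lambda_{\min}>1$, there is no Steiner system for any $q$, and \cite{LWZ} does not apply.

For $q=1$, the computation in \cite[Sec.~7]{KMW} shows that the $2$-$(6,3,2)$ design is a test design.
By Corollary~\ref{cor:ranges}(a), a test design also exists for every sufficiently large prime power $q$.
Moreover, $\ell=O(\log q)$, so for large $q$, Theorem~\ref{thm:quant} applies with $\lambda=(q+1)\lfloor(q^2+1)/2\rfloor$ and $\eps=O(q^{-1/4}(\log q)^{5/2})$.
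For every set $\mathcal F$ of planes in $\PG(5,q)$, it yields
\[
 \max_{\mathcal D}\#(\mathcal F\cap\mathcal D)-\min_{\mathcal D}\#(\mathcal F\cap\mathcal D)=\big(1-O(\eps)\big)\dist_1(\chi_{\mathcal F},\bar V_2),
\]
where $\mathcal D$ runs through the simple $2$-$(6,3,\lambda)_q$ designs.

\end{document}
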